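\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\id{\,\mathrm{d}}
\def\e{\mathrm{e}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\R{\mathbb{R}}
\def\O{\mathcal{O}}

\begin{document}

\title[The Liouville--Green series as a Stieltjes series]{The Liouville--Green series as a Stieltjes series,\\ and enveloping expansions for phases and zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Liouville--Green (WKB) series of the equation $y''+(u^2f(x)+g(x))y=0$ in two situations: when $f^{-1/4}$ and $g/f$ are completely monotonic on a half-line, and when $g=0$ and $-f'/f$ is a Pick function. The first covers all completely monotonic potentials, and the second all polynomial potentials whose turning points are real. We prove that at every point the coefficients of the series are the moments of a unique positive measure, whose Cauchy transform solves the Riccati equation exactly. Hence, for every $u>0$ and every number of terms, the error in the expansion of the phase lies between zero and the first omitted term, and the Pad\'e approximants converge. We also show that reversion preserves this enveloping property when the coefficients are completely monotonic. This gives two-sided bounds of all orders for the zeros of the solutions in the first situation, and in the second when $f$ is even. The enveloping theorems of Nemes for the zeros of the cylinder and Airy functions are special cases. In an appendix, we extend his theorem on the zeros of the generalised trigonometric integral and prove his conjectures on its coefficients.
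\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

Let $f$ and $g$ be smooth real-valued functions on an interval $I=(x_-,x_+)$, bounded or not, and suppose that $f>0$. We consider the equation
\begin{equation}\label{ode}
\frac{\d^2y}{\d x^2}+\left(u^2f(x)+g(x)\right)y=0 .
\end{equation}
Let $\xi=\xi(x)$ be a primitive of $f^{1/2}$, let $J=\xi(I)$, and let $x(\xi)$ be the inverse function. Liouville's substitution $y=f^{-1/4}W$ gives
\begin{equation}\label{normal}
W''+\left(u^2+q(\xi)\right)W=0,\qquad q=\frac{g}{f}+f^{-3/4}\frac{\d^2}{\d x^2}f^{-1/4}
\end{equation}
(see \cite[Chap. 6]{Olver1997}). Primes on functions of $\xi$ always denote derivatives with respect to $\xi$. If $\lambda^2=-u^2$ and $W'/W=-\lambda+r$, then \eqref{normal} becomes the Riccati equation
\begin{equation}\label{riccati}
2\lambda r=q+r'+r^2 .
\end{equation}
This has the formal solution
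\begin{equation}\label{series}
\sum_{n=0}^\infty(-1)^n\frac{\mu_n(\xi)}{\lambda^{n+1}},
\end{equation}
where
\begin{equation}\label{murec}
\mu_0=\frac q2,\qquad \mu_{n+1}=-\frac12\mu_n'+\frac12\sum_{j=0}^{n-1}\mu_j\mu_{n-1-j}.
\end{equation}
For instance, $\mu_1=-\frac14q'$ and $\mu_2=\frac18(q''+q^2)$. We call \eqref{series} the Liouville--Green series. It diverges in general. The usual large-$u$ expansions of the solutions of \eqref{ode}, and of their modulus, phase and zeros, are all obtained from it by formal operations.

We say that a series $\sum_{n\ge0}(-1)^nA_n$ \emph{envelops} a real number $A$ if
\[
0\le(-1)^N\Bigg(A-\sum_{n=0}^{N-1}(-1)^nA_n\Bigg)\le A_N\qquad\text{for all }N\ge0 .
\]
The partial sums are then lower and upper bounds for $A$ in turn.

This property has been established for a few special functions. Elbert and Laforgia \cite{Elbert2001} conjectured it for McMahon's expansion of the zeros of the cylinder functions of order $|\nu|<\frac12$, and Fabijonas and Olver \cite{Fabijonas1999} for the zeros of the Airy functions. Nemes proved both conjectures in \cite{Nemes2021a}. In \cite{Nemes2024} he obtained the same property for the phase and the zeros of the generalised trigonometric integral. His proofs use explicit connection formulae and a study of the phase as a conformal map. Filonov, Levitin, Polterovich and Sher \cite{FLPS2024} showed, by Sturm comparison, that the first two approximations of Debye type enclose the Bessel phase of any order.

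For general $f$ and $g$, there are the error bounds of Olver \cite[Chaps. 6 and 10]{Olver1997} and Dunster \cite{Dunster2020}, and theorems on Borel summability and factorial series \cite{DLS1993,Nemes2021b}. These do not determine the sign of the error, and the bounds contain factors that grow quickly as $u$ decreases. Complete monotonicity was used as a hypothesis on the equation by Hartman \cite{Hartman1961} and by Lorch and Szego \cite{Lorch1963}, whose conclusions concern the monotonicity of the modulus and the spacing of the zeros.

Our purpose is to show that enveloping is a general property of Liouville--Green expansions, which can be read off from the coefficients of the equation without any knowledge of its solutions. Recall that $\phi$ is \emph{completely monotonic} on an interval if $(-1)^n\phi^{(n)}\ge0$ there for all $n\ge0$. A \emph{Pick function} is a holomorphic function on the upper half-plane with non-negative imaginary part. We assume one of the following conditions.
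\begin{enumerate}[(A)]\setlength{\itemsep}{4pt}
\item $x_+=+\infty$, and $f^{-1/4}$ and $g/f$ are completely monotonic on $I$.
\item $g=0$, and $-\frac{\d}{\d x}\log f$ continues analytically from $I$ to a Pick function.
\end{enumerate}

Condition (A) holds if $\d f/\d x$ and $g$ are completely monotonic on a half-line, because negative powers of $f$ are then completely monotonic \cite[Chap. 3]{SSV2012}. It therefore covers $f=E-V$ for every completely monotonic potential $V$, such as any superposition of repulsive Coulomb, Yukawa, exponential and inverse-power potentials, on the half-line where $V<E$. The class of admissible $f$ is closed under products and positive powers. Thus it also contains the polynomials $x^m-\sum_{j<m}\alpha_jx^j$ with $\alpha_j\ge0$, to the right of their largest real zero.

Condition (B) allows a turning point at each end of $I$. It holds, on any interval where $f>0$, for every real polynomial with only real zeros. More generally it holds for every function in the Laguerre--P\'olya class, such as the coefficient $\cos x-\cos x_0$ of Mathieu's equation.

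Our principal result is the following.

\begin{theorem}\label{thm1}
Assume \textup{(A)} or \textup{(B)}. For each $\xi\in J$, there is a unique positive measure $\sigma_\xi$ on $\R$ such that
\begin{equation}\label{moments}
\mu_n(\xi)=\int_\R s^n\id\sigma_\xi(s)\qquad\text{for all }n\ge0 .
\end{equation}
For every non-real $\lambda$, the function
\begin{equation}\label{cauchy}
r(\xi,\lambda)=\int_\R\frac{\d\sigma_\xi(s)}{\lambda+s}
\end{equation}
is a solution of \eqref{riccati} on $J$. If \textup{(A)} holds and \eqref{ode} has a positive solution on $I$ for $u=0$, then $\sigma_\xi$ is supported in $[0,+\infty)$, and \eqref{cauchy} is a solution for $\lambda>0$ as well.
\end{theorem}

The extra hypothesis in the last statement is satisfied when $g=0$. That statement concerns the non-oscillatory equation $W''=(\lambda^2-q)W$. For every $\lambda>0$, it shows that \eqref{series} envelops $\lambda+W'/W$, where $W$ is the recessive solution.

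A representation of the form \eqref{cauchy}, with a compactly supported measure, is known for multi-soliton potentials and their bounded limits, by the work of Marchenko \cite{Marchenko1991} (see also \cite{HMR2016}). In that case \eqref{series} converges for large $\lambda$.

When $f=1$, condition (A) cannot be weakened if the conclusion is to hold for all positive multiples of $g$.

\begin{proposition}\label{prop1}
Let $g$ be smooth and real-valued on $(x_-,+\infty)$, and bounded near $+\infty$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $g$ is completely monotonic.
\item For every $\varepsilon>0$, the coefficients $\mu_n$ of $q=\varepsilon g$ are the moments of a positive measure at every point.
\item For every $\varepsilon>0$, the coefficients $\mu_{2n}$ of $q=\varepsilon g$ are non-negative.
\end{enumerate}
\end{proposition}

We next define the phase and the modulus. Choose a base point $\xi^\ast\in J$. If (A) holds and $\int^{+\infty}gf^{-1/2}\id x$ converges, we also allow $\xi^\ast=+\infty$. For $\Re u>0$ and $\xi\in J$, put
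\begin{equation}\label{phidef}
\varphi(u,\xi)=u\xi-\int_\xi^{\xi^\ast}\!\!\int_\R\frac{u}{u^2+s^2}\id\sigma_\eta(s)\id\eta,\qquad
M(u,\xi)=\left(\frac{u}{\varphi'(u,\xi)}\right)^{1/2},
\end{equation}
and
\[
T_n(\xi)=\int_\xi^{\xi^\ast}\mu_{2n}(\eta)\id\eta .
\]

\begin{theorem}\label{thm2}
Assume \textup{(A)} or \textup{(B)}, and let $\Re u>0$. The functions $M\e^{\pm\im\varphi}$ are linearly independent solutions of \eqref{normal}. If $\xi^\ast=+\infty$, they are asymptotic to $\e^{\pm\im u\xi}$ as $\xi\to+\infty$. For every $\xi\in J$ and $N\ge0$,
\begin{equation}\label{phiexp}
\varphi(u,\xi)=u\xi-\sum_{n=0}^{N-1}(-1)^n\frac{T_n(\xi)}{u^{2n+1}}+R_N^{(\varphi)}(u,\xi),
\end{equation}
where
\begin{equation}\label{phibound}
\left|R_N^{(\varphi)}(u,\xi)\right|\le\frac{|T_N(\xi)|}{|u|^{2N+1}}\times
\begin{cases}1&\text{if }\;|\arg u|\le\frac\pi4,\\ |\csc(2\arg u)|&\text{if }\;\frac\pi4<|\arg u|<\frac\pi2.\end{cases}
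\end{equation}
If $u>0$, the remainder lies between zero and the first omitted term, and $M$ is enveloped by its formal expansion in powers of $u^{-2}$.

Moreover, if $\xi<\xi^\ast$, the Pad\'e approximants $[n-1/n]$ and $[n/n]$ of the series $\sum_{j\ge0}(-1)^jT_j(\xi)h^j$, evaluated at $h=u^{-2}$, converge to $u(u\xi-\varphi(u,\xi))$ locally uniformly in $\Re u>0$. For $u>0$, the first sequence is non-decreasing and the second is non-increasing.
\end{theorem}

The last part is an analogue, for Liouville--Green series, of the theorem of Loeffel, Martin, Simon and Wightman \cite{LMSW1969} on the perturbation series of the anharmonic oscillator.

We now come to the zeros. For $u>0$, every real solution of \eqref{ode} is a multiple of $f^{-1/4}M\sin(\varphi-\pi\alpha)$ with $0\le\alpha<1$. Its zeros are the points where
\begin{equation}\label{zeroeq}
\varphi(u,\xi)=uw,\qquad w=\frac{\pi(k+\alpha)}{u},\quad k\in\mathbb Z .
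\end{equation}
If $w\in J$, the first approximation to such a zero is $x(w)$. The higher approximations involve the coefficients
\begin{equation}\label{Cdef}
C_n(w)=\sum_{k=0}^n\frac{(-1)^k}{(k+1)!}\frac{\d^k}{\d w^k}\Bigg(x'(w)\sum_{n_0+\dots+n_k=n-k}T_{n_0}(w)\cdots T_{n_k}(w)\Bigg).
\end{equation}

\begin{theorem}\label{thm3}
Assume either that \textup{(A)} holds, or that \textup{(B)} holds and $f^{-1/4}$ is completely monotonic on $(x_-,x(\xi^\ast))$. Let $u>0$, $w\in J$ and $w<\xi^\ast$. Then there is a unique $X=X(u,w)\in I$ with $\varphi(u,\xi(X))=uw$. For every $N\ge0$,
\[
X(u,w)=x(w)+\sum_{n=0}^{N-1}(-1)^n\frac{C_n(w)}{u^{2n+2}}+R_N^{(X)}(u,w),\qquad
0\le(-1)^NR_N^{(X)}(u,w)\le\frac{C_N(w)}{u^{2N+2}} .
\]
\end{theorem}

None of these results requires $u$ to be large, so they also apply to equations without a parameter. We give some examples, with $\xi^\ast=+\infty$ in the first three.

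\begin{enumerate}[(1)]\setlength{\itemsep}{4pt}
\item For $u=1$, $f=1$ and $g=(\frac14-\nu^2)x^{-2}$ with $\nu^2\le\frac14$, Theorem \ref{thm3} says that McMahon's expansion is enveloping. For $u=1$, $f=x$ and $g=0$, it says the same of the expansion of the Airy zeros. These are the two conjectures proved in \cite{Nemes2021a}. Imaginary orders $\nu$ are included.

\item Take $u=\nu>0$, $f=1-x^{-2}$, $g=\frac14x^{-2}$ and $\xi=\sqrt{x^2-1}-\arccos(1/x)$ on $(1,+\infty)$. Comparison at infinity shows that $\varphi-\frac\pi4$ is the Bessel phase $\theta_\nu(\nu x)$, and $T_0=\frac1{24}(3x^2+2)(x^2-1)^{-3/2}$. The case $N=0$ of Theorem \ref{thm2} gives the two bounds of Debye type in \cite{FLPS2024}, which are thus the first members of an infinite sequence. Theorem \ref{thm3} applies to every zero $j_{\nu,k}=\nu X(\nu,\pi(k-\frac14)/\nu)$.

\item The Coulomb wave equation with Sommerfeld parameter $\eta\ge0$ corresponds to $u=1$, $f=1-2\eta x^{-1}-(\ell+\frac12)^2x^{-2}$ and $g=\frac14x^{-2}$. We obtain enclosures of all orders for its phase and zeros beyond the turning point. The same is true if any completely monotonic potential that vanishes at infinity is subtracted from $f$. Different expansions for the Coulomb zeros were derived and tested numerically in \cite{GST2024}.

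\item Suppose that (B) holds, that $f$ is even on $I=(-x_+,x_+)$, and that $\xi^\ast=\xi(0)=0$. The derivatives of odd order of the Pick function in (B) are non-negative on $I$ (see \eqref{nevanlinna}). Hence $f^{-1/4}$ is a power series in $x^2$ with non-negative coefficients, and Theorem \ref{thm3} applies. Also, $\mu_n(-\xi)=(-1)^n\mu_n(\xi)$, so $\sigma_{-\xi}$ is the reflection of $\sigma_\xi$. Thus $M$ is even and $\varphi$ is odd, and the odd and even solutions correspond to $\alpha=0$ and $\alpha=\frac12$. This covers the Hermite functions, and the Mathieu functions that are even or odd about the centre of a well.
\end{enumerate}

The rest of the paper is arranged in the following way. Sections \ref{sec2} and \ref{sec3} prove Theorem \ref{thm1} under conditions (A) and (B), by two different arguments. The former also contains the proof of Proposition \ref{prop1}. In Section \ref{sec4}, we establish a reversion principle for enveloping series and prove Theorems \ref{thm2} and \ref{thm3}. Section \ref{sec5} discusses the sharpness and the limitations of the results. Appendix \ref{app} returns to the trigonometric integrals of \cite{Nemes2024}.

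\section{Proof of Theorem \ref{thm1} under condition (A), and of Proposition \ref{prop1}}\label{sec2}

We shall use three classical facts about positive measures on $\R$ (see \cite{Akhiezer1965} for the first and the third, and \cite{FS1931} for the second).
\begin{itemize}\setlength{\itemsep}{3pt}
\item \emph{Carleman's criterion.} A measure whose moments satisfy $\sum_{n\ge1} m_{2n}^{-1/(2n)}=+\infty$ is determined by them.
\item \emph{The Fr\'echet--Shohat theorem.} If, for each $n$, the $n$th moments of a sequence of measures tend to a finite limit $m_n$, then the $m_n$ are the moments of a measure. If this measure is unique, the sequence converges weakly to it.
\item \emph{The Hamburger--Nevanlinna theorem.} If a Pick function has the asymptotic expansion $-\sum_{n\ge0}m_nz^{-n-1}$, with real $m_n$, as $z\to\infty$ along the positive imaginary axis, then it equals $\int_\R(s-z)^{-1}\id\sigma(s)$ for a measure $\sigma$ with moments $m_n$.
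\end{itemize}

We need four lemmas. The first three will also be used in later sections.

\begin{lemma}\label{lemcm}
If $f^{-1/4}$ and $g/f$ are completely monotonic on a subinterval of $I$, then $x'(\xi)$, $q(\xi)$ and all the $\mu_n(\xi)$ are completely monotonic on its image in $J$.
\end{lemma}

\begin{proof}
Sums and products of completely monotonic functions are completely monotonic. If $\phi$ is completely monotonic in $x$, then so is $-\d\phi/\d\xi=-f^{-1/2}\,\d\phi/\d x$. By iteration, $\phi$ is completely monotonic in $\xi$. This applies to $x'=f^{-1/2}$ and, by \eqref{normal}, to $q$. The claim for $\mu_n$ follows from \eqref{murec} by induction.
\end{proof}

\begin{lemma}\label{lemgrowth}
Fix a point $\xi$.
\begin{enumerate}[(i)]
\item If $|q^{(j)}(\xi)|\le Bj!/d^j$ for all $j\ge0$, then $|\mu_{2n}(\xi)|\le B\e^{Bd^2}n!(n+1)!/d^{2n}$ for all $n\ge0$.
\item Let $r(\cdot,\lambda)$ solve \eqref{riccati} near $\xi$. If $r^{(j)}(\xi,\lambda)=\O(\lambda^{-1})$ for each $j\ge0$ as $\lambda\to\infty$ in some set, then \eqref{series} is the asymptotic expansion of $r(\xi,\lambda)$ in that set.
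\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{murec}, $\mu_n$ is a polynomial with non-negative coefficients in the quantities $(-1)^jq^{(j)}$. For the function $A\xi^{-2}$ with $A=Bd^2$, these quantities equal $B(j+1)!/d^j$ at $\xi=d$. So it suffices to prove the bound for this function at this point.

Let $\hat r(\lambda)$ be the formal series \eqref{series}. Both series $R_\pm=\mp\lambda+\hat r(\pm\lambda)$ satisfy $R'+R^2=\lambda^2-q$. Hence
\[
P=\frac{2\lambda}{R_--R_+}=\Bigg(1-\sum_{n=0}^\infty\frac{\mu_{2n}}{\lambda^{2n+2}}\Bigg)^{-1}=\sum_{n=0}^\infty\frac{P_n}{\lambda^{2n}}
\]
satisfies $P'=(R_++R_-)P$. Two more differentiations give the usual equation for a product of solutions, $P'''=4(\lambda^2-q)P'-2q'P$. That is, $4P_{n+1}'=P_n'''+4qP_n'+2q'P_n$. For $q=A\xi^{-2}$, each $P_n$ is a constant multiple of $\xi^{-2n}$, and therefore
\[
P_{n+1}=\frac{2n+1}{2n+2}\,\frac{A+n(n+1)}{\xi^2}\,P_n .
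\]
Since all the $\mu_{2n}$ are non-negative in this case,
\[
\mu_{2n}(d)\le P_{n+1}(d)\le\frac{A\,n!(n+1)!}{d^{2n+2}}\prod_{j=1}^n\left(1+\frac{A}{j(j+1)}\right)\le B\e^{A}\frac{n!(n+1)!}{d^{2n}} .
\]

(ii) Suppose that each $r^{(j)}$ agrees with the $j$th derivative of \eqref{series} up to an error $\O(\lambda^{-N})$. This is true for $N=1$. Differentiating $r=(q+r'+r^2)/(2\lambda)$ repeatedly shows that it is then true for $N+1$.
\end{proof}

\begin{lemma}\label{lemlimit}
Let $q$ be real-analytic on $J$, and let smooth functions $q_k$ converge to $q$ locally uniformly, together with all derivatives. Let $\mathcal N\subset J$ be countable. Suppose that, for $\xi\in J\setminus\mathcal N$, the coefficients \eqref{murec} of $q_k$ are the moments of a positive measure $\sigma_{k,\xi}$. Suppose also that, for non-real $\lambda$, the transform \eqref{cauchy} of $\sigma_{k,\xi}$ agrees on $J\setminus\mathcal N$ with a solution $r_k$ on $J$ of the Riccati equation for $q_k$.

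Then \eqref{moments} holds with a unique positive measure for every $\xi\in J$, and \eqref{cauchy} solves \eqref{riccati} for non-real $\lambda$. Moreover, $\sigma_\xi$ is weakly continuous in $\xi$, and $\sigma_{k,\xi}\to\sigma_\xi$ weakly for $\xi\notin\mathcal N$.
\end{lemma}

\begin{proof}
Given $\xi\in J$, choose $\xi_k\to\xi$ with $\xi_k\notin\mathcal N$. The moments of $\sigma_{k,\xi_k}$ tend to $\mu_n(\xi)$, so $\sigma_\xi$ exists. It is unique by Cauchy's estimates for $q$, Lemma \ref{lemgrowth}(i) and Carleman's criterion. The Fr\'echet--Shohat theorem gives both statements on weak convergence. Thus $r(\cdot,\lambda)$ is continuous, and $r_k\to r$ outside $\mathcal N$. Since $|r_k|\le q_k/(2|\Im\lambda|)$, dominated convergence yields
\begin{equation}\label{integrated}
r(\xi_2,\lambda)-r(\xi_1,\lambda)=\int_{\xi_1}^{\xi_2}\left(2\lambda r-q-r^2\right)\d\xi
\end{equation}
for $\xi_1,\xi_2\notin\mathcal N$. By continuity, this holds for all $\xi_1,\xi_2\in J$.
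\end{proof}

The next lemma is the heart of the proof. Expanding the solution in exponentials is a classical device of potential scattering; see Martin \cite{Martin1961}. The point is that all the residues of this expansion have the same sign.

\begin{lemma}\label{lemexp}
Let $q(\xi)=4\sum_{j=1}^L\alpha_j\e^{-2j\xi}$ with $\alpha_j\ge0$. There is a function $F(\xi,\lambda)$, entire in $\xi$ and meromorphic in $\lambda$ with poles at most at the negative integers, that has the following properties.
\begin{enumerate}[(i)]
\item $\e^{-\lambda\xi}F$ solves $W''=(\lambda^2-q)W$, and $F\to1$, $F'\to0$ as $\xi\to+\infty$.
\item For real $\xi$, all the zeros of $F(\xi,\cdot)$ are real.
\item For all real $\xi$ outside a countable set, $r=F'/F$ has the form \eqref{cauchy}. Here $\sigma_\xi$ is a positive measure that satisfies \eqref{moments} and is concentrated on the points $s$ with $F(\xi,-s)=0$.
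\end{enumerate}
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{arec}
F(\xi,\lambda)=\sum_{n=0}^\infty a_n(\lambda)\e^{-2n\xi},\qquad a_0=1,\quad n(n+\lambda)a_n=-\sum_{j=1}^L\alpha_ja_{n-j}\quad(n\ge1),
\end{equation}
where $a_n=0$ for $n<0$. Each $a_n$ is rational, with at most simple poles at $-1,\dots,-n$. Let $\Omega$ be the set of $\lambda$ such that $|\lambda+n|\ge\frac12$ for all $n\ge1$. On $\Omega$, we have $n|n+\lambda|\ge\max(n/2,|\lambda|/4)$. Let $b_n$ be the Taylor coefficients of the entire function $\exp(2\sum_j\alpha_jz^j/j)$, so that $nb_n=2\sum_j\alpha_jb_{n-j}$. By induction,
\[
|a_n(\lambda)|\le b_n,\qquad |\lambda a_n(\lambda)|\le2nb_n\qquad(\lambda\in\Omega,\ n\ge1).
\]
By the maximum principle, $|(\lambda+N)a_n(\lambda)|\le b_n$ on each disc $|\lambda+N|\le\frac12$, $N\ge1$. Hence $F$ is entire in $\xi$ and meromorphic in $\lambda$, with at most simple poles at the negative integers. For fixed $\xi$, the function $F-1$ and all its $\xi$-derivatives are $\O(\lambda^{-1})$ in $\Omega$. The recurrence says that $F''-2\lambda F'+qF=0$, and (i) follows.

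Fix $N\ge1$. For $1\le n<N$, the recurrence at $\lambda=-N$ reads
\[
n(N-n)a_n(-N)=\sum_{j=1}^L\alpha_ja_{n-j}(-N),
\]
so $a_n(-N)\ge0$. The residue of $a_N$ at $-N$ is therefore $-\kappa_N$, where
\[
\kappa_N=\frac1N\sum_{j=1}^L\alpha_ja_{N-j}(-N)\ge0 .
\]
Let $e_l$ be the residue of $a_{N+l}$ at $-N$. Then $e_l=0$ for $l<0$, and $(N+l)l\,e_l=-\sum_j\alpha_je_{l-j}$ for $l\ge1$. This is the recurrence of $a_l(N)$. Consequently,
\begin{equation}\label{residue}
\operatorname*{Res}_{\lambda=-N}F(\xi,\lambda)=-\kappa_N\e^{-2N\xi}F(\xi,N).
\end{equation}

Let $\xi$ be real, and put $P(\lambda)=F(\xi,\lambda)F(\xi,-\lambda)$. This even function has at most simple poles at $\pm N$, with residues $\pm\gamma_N$, where $\gamma_N=\kappa_N\e^{-2N\xi}F(\xi,N)^2\ge0$. It tends to $1$ uniformly on the circles $|\lambda|=m+\frac12$ as the integer $m$ tends to infinity. By the residue theorem,
\begin{equation}\label{ML}
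P(\lambda)=1+\sum_{N=1}^\infty\frac{2N\gamma_N}{\lambda^2-N^2}.
\end{equation}
The convergence is absolute, as one sees by taking $\lambda=0$. If $P$ has a zero, then some $\gamma_N$ is positive. In that case $\Im P\ne0$ when $\lambda^2$ is not real, and $P(\lambda)>P(0)=F(\xi,0)^2\ge0$ when $\lambda^2<0$. This proves (ii). In the same case, \eqref{ML} gives
\begin{equation}\label{Pmono}
\lambda\,\partial_\lambda P(\lambda)<0\qquad(\lambda\in\R\setminus\mathbb Z).
\end{equation}

If $m$ is an integer and either $m\ge0$ or $\kappa_{-m}=0$, then $F(\cdot,m)$ is an entire function that is not identically zero. We exclude the countably many real zeros of these functions. For any other real $\xi$, the function $F(\xi,\cdot)$ is, at each integer, either regular and non-zero, or has a simple pole with the non-zero residue \eqref{residue}. Thus $r=F'/F$ is regular at all integers. Its only possible poles are the zeros $\lambda_l\in\R\setminus\mathbb Z$ of $F(\xi,\cdot)$, and these zeros are simple by \eqref{Pmono}.

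The Wronskian of $\e^{-\lambda\xi}F(\xi,\lambda)$ and $\e^{\lambda\xi}F(\xi,-\lambda)$ equals $2\lambda$, by (i). Hence $F'(\xi,\lambda_l)F(\xi,-\lambda_l)=-2\lambda_l$. The residue of $r$ at $\lambda_l$ is therefore
\[
\beta_l=\frac{F'(\xi,\lambda_l)}{\partial_\lambda F(\xi,\lambda_l)}=\frac{-2\lambda_l}{\partial_\lambda P(\lambda_l)}>0 .
\]
Let $\sigma_\xi$ have mass $\beta_l$ at $-\lambda_l$. By Lemma \ref{lemgrowth}(ii), $r$ has the expansion \eqref{series} in $\Omega$. It follows that
\[
\sum_{|\lambda_l|<m+\frac12}\beta_l(-\lambda_l)^n=\frac1{2\pi\im}\oint_{|\lambda|=m+\frac12}(-\lambda)^nr(\xi,\lambda)\id\lambda\longrightarrow\mu_n(\xi)\qquad(m\to\infty).
\]
The even values of $n$ show that all the moments of $\sigma_\xi$ converge absolutely, and \eqref{moments} follows. Since $r=\O(\lambda^{-1})$ on these circles, the residue theorem also gives $r=\sum_l\beta_l/(\lambda-\lambda_l)$. This is \eqref{cauchy}.
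\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} under condition \textup{(A)}]
Since $f$ is non-decreasing, $J$ is unbounded above. It suffices to treat each half-line $(\xi_0,+\infty)$ with $\xi_0\in J$. After a translation, we may thus assume that $J=(0,+\infty)$. By Lemma \ref{lemcm} and Bernstein's theorem \cite[Theorem 1.4]{SSV2012}, $q(\xi)=\int_{[0,+\infty)}\e^{-t\xi}\id\omega(t)$ for a positive measure $\omega$. Put
\[
q_k(\xi)=\int_{[0,k]}\exp\left(-\frac{\lfloor kt\rfloor+1}{k}\,\xi\right)\d\omega(t).
\]
Then $q_k\le q$ on $J$, and $q_k\to q$ locally uniformly in $\Re\xi>0$. Each $q_k$ is a finite combination of the functions $\e^{-j\xi/k}$, $j\ge1$, with non-negative coefficients. The substitution $\xi=2k\tilde\xi$ multiplies $\lambda$ and $r$ by $2k$, $q_k$ by $(2k)^2$, and $\mu_n$ by $(2k)^{n+2}$. It brings $q_k$ to the form treated in Lemma \ref{lemexp}. By parts (i) and (ii) of that lemma, $F'/F$ solves the Riccati equation on the whole real line when $\lambda$ is not real. Together with part (iii), this verifies the hypotheses of Lemma \ref{lemlimit}, with $\mathcal N$ the union of the exceptional sets. The first two assertions of the theorem follow.

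Now suppose that $W_0''+qW_0=0$ and $W_0>0$ on $J$. As $W_0$ is positive and concave, $W_0=\O(\xi)$ and $W_0'=\O(1)$ at infinity. Let $\lambda>0$, and let $W=\e^{-\lambda\xi}F$ be the solution that belongs to $q_k$. If $W$ has a zero in $J$, let $\xi_1$ be the largest. The function $W'W_0-WW_0'$ is positive at $\xi_1$. Its derivative $(\lambda^2+q-q_k)WW_0$ is positive on $(\xi_1,+\infty)$. But the function tends to zero at infinity, which is a contradiction.

Thus $F(\xi,\lambda)\ne0$ for $\xi\in J$ and $\lambda>0$, and $\sigma_{k,\xi}$ is supported in $[0,+\infty)$. By weak convergence and weak continuity, so is every $\sigma_\xi$. We may then let $\lambda$ tend to a positive number in \eqref{integrated}, because $|r|\le q/(2\Re\lambda)$ for $\Re\lambda>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
We have just proved that (i) implies (ii), and (ii) clearly implies (iii). Assume (iii). By \eqref{murec}, $\mu_{2n}=2^{-2n-1}\varepsilon g^{(2n)}+\O(\varepsilon^2)$ as $\varepsilon\to0$. Hence $g^{(2n)}\ge0$ for all $n$. Suppose that $\phi=g^{(2n)}$ is bounded near infinity, as is the case for $n=0$. Since $\phi$ is convex, $\phi'\le0$, and so $\phi''$ is integrable near infinity. Being also non-negative and convex, $\phi''$ is non-increasing, and hence bounded near infinity. By induction, $g^{(2n+1)}\le0$ for all $n$.
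\end{proof}

\section{Proof of Theorem \ref{thm1} under condition (B)}\label{sec3}

We first prove two lemmas on the special case
\begin{equation}\label{product}
f(x)=C\prod_{j=1}^L|x-t_j|^{\alpha_j},\qquad g=0,
\end{equation}
where $L\ge1$, $C>0$, $\alpha_j>0$ and $t_j\in\R\setminus I$. Put $\gamma=\sum_j\alpha_j$. The function $p=f^{1/2}$ extends holomorphically, without zeros, to the simply connected domain $D=\mathbb C\setminus(\R\setminus I)$. Its primitive $\xi(x)$ also extends to $D$. We set
\[
H(x)=-\frac1p\frac{\d p}{\d x}=\frac12\sum_{j=1}^L\frac{\alpha_j}{t_j-x}.
\]
In the upper half-plane,
\begin{equation}\label{Hbounds}
\Im H>0,\qquad |H|\le\frac{\gamma}{2\Im x},\qquad |p|\ge C^{1/2}(\Im x)^{\gamma/2}.
\end{equation}

\begin{lemma}\label{lemray}
Assume \eqref{product}. The functions $x(\xi)$ and $q(\xi)$ continue analytically from $J$ to the half-plane $\Im\xi>0$, and $q(\xi)=\O(\xi^{-2})$ as $\xi\to\infty$ there. For every $\xi_0\in J$ and $0<\theta<\pi$,
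\begin{equation}\label{rising}
\Im\frac{\d}{\d t}x\left(\xi_0+t\e^{\im\theta}\right)>0\qquad(t\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Consider the initial value problem
\[
\frac{\d x}{\d t}=v,\qquad v=\frac{\e^{\im\theta}}{p(x)},\qquad x|_{t=0}=x(\xi_0),
\]
on its maximal interval of existence $[0,t_{\max})$ in $D$. We have $\d v/\d t=Hv^2$, and so
\[
\frac{\d}{\d t}\Im v=(\Re v)^2\Im H+\left(2\Re H\Re v-\Im H\Im v\right)\Im v .
\]
Initially $\Im v>0$. As long as this remains true, we have $\Im x\ge0$, and the first term on the right is non-negative. By Gronwall's inequality, $\Im v$ cannot have a first zero. Thus $\Im x$ is strictly increasing on $[0,t_{\max})$. By \eqref{Hbounds}, $v$ is bounded on $[t_1,t_{\max})$ for any $0<t_1<t_{\max}$. The solution therefore cannot leave every compact subset of $D$ in finite time, and $t_{\max}=+\infty$.

It follows that the solution of $\d x/\d t=\zeta/p(x)$ with the same initial value exists up to $t=1$ whenever $\Im\zeta>0$. It also does so when $\xi_0+\zeta\in J$, and then its value at $t=1$ is $x(\xi_0+\zeta)$. The set of $\zeta$ for which the solution exists up to $t=1$ is open, and the value at $t=1$ is holomorphic in $\zeta$. This gives the continuation of $x(\xi)$, which is independent of $\xi_0$ by uniqueness. It also proves \eqref{rising}.

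The continuation maps the upper half-plane into itself and is a right inverse of $\xi(x)$. Finally,
\[
q=\frac1{p^2}\left(\frac12\frac{\d H}{\d x}+\frac{H^2}4\right)=\O\left(|x|^{-2-\gamma}\right)\quad(x\to\infty),
\]
while $|\xi(x)|$ is at most a constant multiple of $(1+|x|)^{1+\gamma/2}$ in the upper half-plane. These estimates give $q=\O(\xi^{-2})$.
\end{proof}

\begin{lemma}\label{lemprod}
The conclusion of Theorem \ref{thm1} holds in the case \eqref{product}.
\end{lemma}

\begin{proof}
Let $G$ be the union of the upper half-plane and of open discs centred at the points of $J$, small enough that $q$ is holomorphic on $G$. The upward vertical ray from any point of $G$ stays in $G$. For $\Im\lambda<0$ and $\xi\in G$, define $F_0=1$ and
\[
F_{n+1}(\xi,\lambda)=-\int_0^{\im\infty}\frac{1-\e^{-2\lambda t}}{2\lambda}\,q(\xi+t)F_n(\xi+t,\lambda)\id t .
\]
The kernel is bounded by $1/|\lambda|$. By induction, $|F_n|\le(\mathcal V(\xi)/|\lambda|)^n/n!$, where
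\[
\mathcal V(\xi)=\int_0^{+\infty}|q(\xi+\im t)|\id t .
\]
By Lemma \ref{lemray}, $\mathcal V$ is locally bounded on $G$ and tends to zero uniformly as $\Im\xi\to+\infty$. So $F=\sum_nF_n$ is holomorphic in $\xi$ and $\lambda$, and
\begin{equation}\label{Fbound}
|F(\xi,\lambda)-1|\le\exp(\mathcal V(\xi)/|\lambda|)-1 .
\end{equation}
Differentiating the resulting integral equation gives $F''-2\lambda F'+qF=0$. By \eqref{Fbound} and Cauchy's estimate, $F\to1$ and $F'\to0$ as $\Im\xi\to+\infty$.

We now use Green's transform, in the manner of Hille \cite{Hille1976}, along a path adapted to $\lambda$. Fix $\xi_0\in J$, and write $\lambda=|\lambda|\e^{-\im\theta}$ with $0<\theta<\pi$. Near the curve $x=x(\xi_0+t\e^{\im\theta})$, $t\ge0$, the function $y=p^{-1/2}\e^{-\lambda\xi}F$ satisfies $y_{xx}=\lambda^2p^2y$. The velocity $v=\e^{\im\theta}/p$ of the curve satisfies $\lambda^2p^2v=|\lambda p|^2\bar v$. Hence
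\[
\frac{\d}{\d t}(\bar yy_x)=\left(|y_x|^2+|\lambda py|^2\right)\bar v .
\]
On the other hand,
\[
\bar yy_x=\frac{|\e^{-\lambda\xi}|^2}{|p|}\,\bar F\left(p(F'-\lambda F)+\tfrac12HF\right),
\]
and this is $\O(\e^{-2|\lambda|t})$ as $t\to+\infty$, by \eqref{Hbounds}. Integrating and using \eqref{rising}, we obtain
\[
\Im(\bar yy_x)\big|_{t=0}=\int_0^{+\infty}\left(|y_x|^2+|\lambda py|^2\right)\Im v\id t>0 .
\]
In particular, $F(\xi_0,\lambda)\ne0$. So $r=F'/F$ solves \eqref{riccati} on $J$ and is holomorphic in $\Im\lambda<0$. As $p>0$ and $H$ is real on $I$, the inequality also says that $\Im(r-\lambda)>0$. In other words, $z+r(\xi_0,-z)$ is a Pick function of $z$.

By \eqref{Fbound} and Cauchy's estimates, $r$ and all its $\xi$-derivatives are $\O(\lambda^{-1})$ at $\xi_0$. A Pick function that is asymptotic to $z$ on the imaginary axis has imaginary part at least $\Im z$, by Nevanlinna's integral representation. Therefore $r(\xi_0,-z)$ is itself a Pick function. By Lemma \ref{lemgrowth}(ii), its asymptotic expansion is $-\sum_n\mu_n(\xi_0)z^{-n-1}$. The Hamburger--Nevanlinna theorem gives \eqref{moments} and \eqref{cauchy} for $\Im\lambda<0$. The case $\Im\lambda>0$ follows by conjugation. Uniqueness follows from Lemma \ref{lemgrowth}(i) and Carleman's criterion.
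\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} under condition \textup{(B)}]
If $f$ is constant, then $q=0$ and $\sigma_\xi=0$. Otherwise we start from Nevanlinna's representation
\begin{equation}\label{nevanlinna}
-\frac{\d}{\d x}\log f(x)=c+\beta x+\int_{\R\setminus I}\left(\frac1{t-x}-\frac{t}{1+t^2}\right)\d\omega(t),
\end{equation}
where $c\in\R$, $\beta\ge0$, and $\omega$ is a positive measure with $\int(1+t^2)^{-1}\id\omega(t)<+\infty$. Let $I_0$ be a bounded open interval whose closure lies in $I$. We truncate the integral and replace it by a Riemann sum with nodes in $\R\setminus I$. Any non-zero real constant $c_1$ is the limit of $c_1t/(t-x)$ as $c_1t\to+\infty$, and
\[
\beta x=\lim_{t\to+\infty}\frac{\beta t^2}2\left(\frac1{t-x}+\frac1{-t-x}\right).
\]
Hence \eqref{nevanlinna} is a uniform limit, in a complex neighbourhood of $\overline{I_0}$, of finite sums $\sum_j\alpha_j/(t_j-x)$ with $\alpha_j>0$ and $t_j\in\R\setminus\overline{I_0}$.

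On integrating, we obtain functions $f_k$ of the form \eqref{product} that converge to $f$ uniformly on $I_0$, together with all derivatives. Normalise the primitives of $f_k^{1/2}$ to agree with $\xi$ at a fixed point of $I_0$. Then the corresponding $q_k$ converge to $q$, with all derivatives, uniformly on each compact subinterval of $\xi(I_0)$. Since $q$ is real-analytic, Lemmas \ref{lemprod} and \ref{lemlimit} prove the theorem in the interior of each such subinterval. These intervals exhaust $J$.
\end{proof}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{sec4}

We begin with two lemmas on enveloping series. They use real variables only, and they take the place of the conformal mapping arguments of \cite{Nemes2021a,Nemes2024}.

Fix $h>0$. By a \emph{pair} $\mathbf A=(A,\hat A)$ we mean a real number $A$ together with a real formal power series $\hat A=\sum_na_nt^n$. Pairs are added and multiplied componentwise. We identify a constant $c$ with $(c,c)$, and we put $\boldsymbol\tau=(-h,t)$. Define the linear functionals $\rho_n$ by
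\[
A=\sum_{j=0}^{n-1}a_j(-h)^j+(-h)^n\rho_n(\mathbf A).
\]
Let $\mathcal E_N$ be the set of pairs with $\rho_0,\dots,\rho_N\ge0$. Since $a_n=\rho_n+h\rho_{n+1}$, the series $\sum_n(-1)^na_nh^n$ envelops $A$ if and only if $\mathbf A$ lies in every $\mathcal E_N$. For $n\ge1$, the functional $\rho_n$ vanishes on constants, and $\rho_n(\boldsymbol\tau\mathbf B)=\rho_{n-1}(\mathbf B)$. Hence
\begin{equation}\label{shift}
\rho_n\Bigg(\sum_{j=0}^{n-1}\boldsymbol\tau^j\mathbf B_j+\boldsymbol\tau^n\mathbf B\Bigg)=\sum_{j=0}^{n-1}\rho_{n-j}(\mathbf B_j)+B .
\end{equation}
For a smooth function $\phi$, we denote by $\phi(w-\boldsymbol\tau\mathbf Y)$ the pair formed by the number $\phi(w+hY)$ and the series $\sum_j\phi^{(j)}(w)(-t\hat Y)^j/j!$.

\begin{lemma}\label{lemcone}
Let $N\ge0$.
\begin{enumerate}[(i)]
\item $\mathcal E_N$ contains the non-negative constants and is closed under addition and multiplication.
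\item If $\mathbf Y\in\mathcal E_N$ and $\phi$ is completely monotonic on $[w,w+hY]$, then $\phi(w-\boldsymbol\tau\mathbf Y)\in\mathcal E_{N+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only multiplication needs comment. Let $\mathbf A,\mathbf B\in\mathcal E_N$ and $n\le N$. We can write $\mathbf A=\sum_{j<n}a_j\boldsymbol\tau^j+\boldsymbol\tau^n\mathbf A_n$, where the number in $\mathbf A_n$ is $\rho_n(\mathbf A)$, and $a_j\ge0$ for $j<n$. By \eqref{shift},
\[
\rho_n(\mathbf A\mathbf B)=\sum_{j=0}^{n-1}a_j\rho_{n-j}(\mathbf B)+\rho_n(\mathbf A)B\ge0 .
\]

(ii) Let $n\le N+1$, and put $\phi_j=(-1)^j\phi^{(j)}(w)/j!\ge0$. By Taylor's theorem,
\[
\phi(w-\boldsymbol\tau\mathbf Y)=\sum_{j=0}^{n-1}\boldsymbol\tau^j\phi_j\mathbf Y^j+\boldsymbol\tau^n\mathbf B,
\]
where $B=(-1)^n\phi^{(n)}(\eta)Y^n/n!\ge0$ for some $\eta\in[w,w+hY]$. Apply \eqref{shift}. The constant term contributes nothing. The terms with $j\ge1$ are non-negative by (i), because $n-j\le N$.
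\end{proof}

\begin{lemma}\label{lemrev}
Let $T_0,T_1,\dots$ and the derivative of a function $x(\cdot)$ be completely monotonic on an open interval containing $w$ and $Z$. If $\sum_n(-1)^nT_n(Z)h^{n+1}$ envelops $Z-w$, then $\sum_n(-1)^nC_n(w)h^{n+1}$ envelops $x(Z)-x(w)$, where $C_n$ is given by \eqref{Cdef}.
\end{lemma}

\begin{proof}
Put $Y=(Z-w)/h\ge0$. Let $\hat Y$ be the unique formal solution of
\[
\hat Y=\sum_{n=0}^\infty t^nT_n(w-t\hat Y),
\]
where each $T_n$ is expanded about $w$. Then $\mathbf Y=(Y,\hat Y)\in\mathcal E_0$. Suppose that $\mathbf Y\in\mathcal E_{N-1}$ for some $N\ge1$. By Lemma \ref{lemcone}(ii), the pairs $\mathbf B_j=T_j(w-\boldsymbol\tau\mathbf Y)$ lie in $\mathcal E_N$. By the definition of $\hat Y$, there is a pair $\mathbf B$ such that
\[
\mathbf Y=\sum_{j=0}^{N-1}\boldsymbol\tau^j\mathbf B_j+\boldsymbol\tau^N\mathbf B .
\]
The number in $\mathbf B_j$ is $T_j(Z)$, so $B\ge0$ by hypothesis. Now \eqref{shift} gives $\rho_N(\mathbf Y)\ge0$. By induction, $\mathbf Y$ lies in every $\mathcal E_N$.

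The function $\phi=x(Z)-x(\cdot)$ is completely monotonic on $[w,Z]$. Hence $\phi(w-\boldsymbol\tau\mathbf Y)$ lies in every $\mathcal E_N$. Write this pair as $\phi(w)+\boldsymbol\tau\mathbf U$. Then $\mathbf U$ also lies in every $\mathcal E_N$, and $U=(x(Z)-x(w))/h$. By Lagrange's inversion formula,
\[
-t\hat U=x(w-t\hat Y)-x(w)=\sum_{k=0}^\infty\frac{(-t)^{k+1}}{(k+1)!}\frac{\d^k}{\d w^k}\Bigg(x'(w)\bigg(\sum_{n=0}^\infty T_n(w)t^n\bigg)^{k+1}\Bigg).
\]
Thus $\hat U=\sum_nC_n(w)t^n$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We first show that, for each $\xi\in J$, there are positive constants $K$ and $d$ with
\begin{equation}\label{Tbound}
|T_n(\xi)|\le K\frac{n!(n+1)!}{d^{2n}}\qquad(n\ge0).
\end{equation}
If $\xi^\ast$ is finite, this follows from the analyticity of $q$ and Lemma \ref{lemgrowth}(i). Let $\xi^\ast=+\infty$. Then $q$ is integrable near infinity. Indeed,
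\[
q\id\xi=\left(gf^{-1/2}+f^{-1/4}\frac{\d^2}{\d x^2}f^{-1/4}\right)\d x,
\]
and $f^{-1/4}$ is positive, non-increasing and convex. Take any $d>0$ with $\xi-d\in J$. Bernstein's representation and the inequality $t^j\le j!\,\e^{td}/d^j$ give $|q^{(j)}(\eta)|\le q(\eta-d)j!/d^j$ for $\eta\ge\xi$. By Lemma \ref{lemgrowth}(i),
\[
\mu_{2n}(\eta)\le q(\eta-d)\,\e^{d^2q(\xi-d)}\frac{n!(n+1)!}{d^{2n}}\qquad(\eta\ge\xi),
\]
and integration gives \eqref{Tbound}.

The kernel
\[
\frac u{u^2+s^2}=\frac12\left(\frac1{u+\im s}+\frac1{u-\im s}\right)
\]
has positive real part, and its modulus is at most $1/\Re u$. Hence $\varphi$ is well defined and $\Re\varphi'>0$. So $M$ is well defined, with the principal square root. By Theorem \ref{thm1}, both functions $R_\pm=\pm\im u+r(\xi,\mp\im u)$ satisfy $R'+R^2+u^2+q=0$. We have $R_+-R_-=2\im\varphi'$. Subtracting the two equations gives $R_++R_-=-\varphi''/\varphi'=2M'/M$. Thus $R_\pm$ are the logarithmic derivatives of $M\e^{\pm\im\varphi}$, and these functions are linearly independent solutions of \eqref{normal}. If $\xi^\ast=+\infty$, the mass $q(\xi)/2$ of $\sigma_\xi$ is integrable and tends to zero. Then $\varphi-u\xi\to0$ and $M\to1$ as $\xi\to+\infty$.

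Expanding the kernel in \eqref{phidef} as a finite geometric series and using \eqref{moments}, we obtain \eqref{phiexp} with
\begin{equation}\label{Rphi}
R_N^{(\varphi)}(u,\xi)=\frac{(-1)^{N+1}}{u^{2N+1}}\int_\xi^{\xi^\ast}\!\!\int_\R\frac{s^{2N}}{1+(s/u)^2}\id\sigma_\eta(s)\id\eta .
\end{equation}
The quantity $|1+(s/u)^2|$ is at least $1$ if $|\arg u|\le\frac\pi4$, and at least $|\sin(2\arg u)|$ otherwise. This proves \eqref{phibound}. For $u>0$, the factor $1/(1+(s/u)^2)$ lies in $(0,1]$, so the remainder lies between zero and the first omitted term.

In the same way, for $h=u^{-2}>0$, the number $Y=\int_\R(1+hs^2)^{-1}\id\sigma_\xi(s)$ is enveloped by $\sum_n(-1)^n\mu_{2n}(\xi)h^n$. Since $M=(1+hY)^{-1/2}$, the assertion on $M$ follows from Lemma \ref{lemcone}(ii), with $w=1$ and $\phi(\eta)=\eta^{-1/2}$.

Finally, let $\xi<\xi^\ast$. Let $\varpi$ be the image of the measure $\int_\xi^{\xi^\ast}\sigma_\eta\id\eta$ under $s\mapsto s^2$. It has moments $T_n(\xi)$, and
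\[
u(u\xi-\varphi(u,\xi))=\int_{[0,+\infty)}\frac{\d\varpi(t)}{1+ht},\qquad h=u^{-2}.
\]
By \eqref{Tbound}, $\sum_{n\ge1}T_n(\xi)^{-1/(2n)}=+\infty$. For a Stieltjes function whose moments satisfy this condition, the approximants $[n-1/n]$ and $[n/n]$ converge to the function locally uniformly off $(-\infty,0]$. For $h>0$, they do so monotonically, from below and from above respectively \cite[Chap. 5]{BGM1996}. (If $\varpi$ has finite support, they are eventually equal to the function.) This is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We have $\varphi'\ge u$ and $\varphi(u,w)\le uw$. Also, $\varphi(u,\xi)\to u\xi^\ast>uw$ as $\xi\to\xi^\ast$. Hence the equation $\varphi(u,Z)=uw$ has a unique solution $Z\in J$, and $w\le Z<\xi^\ast$. Put $h=u^{-2}$. By Theorem \ref{thm2}, the series $\sum_n(-1)^nT_n(Z)h^{n+1}$ envelops $Z-\varphi(u,Z)/u=Z-w$.

By Lemma \ref{lemcm}, $x'$ and the $\mu_{2n}$ are completely monotonic on the part of $J$ to the left of $\xi^\ast$. So are the $T_n$, because $T_n\ge0$ and $-T_n'=\mu_{2n}$ there. Since $X=x(Z)$, the theorem follows from Lemma \ref{lemrev}.
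\end{proof}

\section{Discussion}\label{sec5}

We have shown that, under either of two conditions on the coefficients of \eqref{ode}, the Liouville--Green series is the expansion of the Cauchy transform of a positive measure. The bounds for the phase, the modulus and the zeros, and the convergence of the Pad\'e approximants, all follow from this fact.

The bounds for the phase are close to the true errors. Let $u>0$ and $T_N(\xi)\ne0$. Jensen's inequality, applied to \eqref{Rphi}, gives
\[
\left|R_N^{(\varphi)}(u,\xi)\right|\ge\frac{|T_N(\xi)|}{u^{2N+1}}\left(1+\frac{T_{N+1}(\xi)}{u^2T_N(\xi)}\right)^{-1}.
\]
As long as the terms decrease, the error is therefore at least half of the first omitted term. By \eqref{Tbound}, truncation at $N=\lfloor ud\rfloor$ leaves an error $\O(u\e^{-2ud})$ as $u\to+\infty$. When $\xi^\ast=+\infty$, any $d$ with $0<d<\xi-\inf J$ may be used here.

Theorem \ref{thm2} also applies to eigenvalue problems. On a compact subinterval $[x_1,x_2]$ of $I$, the positive Dirichlet eigenvalues $u^2$ are those for which $\varphi(u,\xi(x_2))-\varphi(u,\xi(x_1))$ is a multiple of $\pi$. Taking $\xi^\ast=\xi(x_2)$, we obtain upper and lower bounds of every order for this difference.

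Some hypothesis such as (A) or (B) is needed. For $f=1+x^2$ and $g=0$, the turning points are not real, and already $\mu_0$ is negative at $x=0$. On the other hand, the two conditions are not necessary for an individual equation. For the one-soliton potential $q=2\operatorname{sech}^2\xi$, the function $r=\operatorname{sech}^2\xi/(\lambda+\tanh\xi)$ has the form \eqref{cauchy}.

We leave three questions open. We do not know a converse to Theorem \ref{thm1} that corresponds to condition (B). For a general $f$ satisfying (B), the zeros are enclosed only implicitly, through \eqref{zeroeq} and Theorem \ref{thm2}. Lastly, our reversion argument is confined to real variables, and so it does not extend the bounds for the inverse phase at complex points that were obtained in \cite{Nemes2021a,Nemes2024}.

\appendix

\section{Trigonometric integrals and their coefficients}\label{app}

If the quadratic term is dropped from \eqref{riccati}, the resulting linear equation is solved by a Fourier integral of $q$ over a half-line. For $q=\xi^{a-1}$ with $a<1$ and $\lambda=-\frac\im2$, the solution is $\e^{-\im\xi}\int_\xi^{+\infty}t^{a-1}\e^{\im t}\id t$. The generalised trigonometric integral of \cite{Nemes2024} thus belongs to the linearisation of our problem. We show here that the power function can again be replaced by a general completely monotonic function. We then prove the two conjectures in \cite[Appendix A]{Nemes2024}.

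\begin{proposition}\label{propA1}
Let $\psi\not\equiv0$ be completely monotonic on $(0,+\infty)$ and tend to zero at infinity. There is a positive measure $\chi$, with finite moments $\chi_n$, such that for $z>0$
\[
\arg\int_1^{+\infty}\psi(t)\e^{\im zt}\id t=\frac\pi2+\Phi(z)\pmod{2\pi},\qquad\Phi(z)=z-\int_\R\frac{z}{z^2+s^2}\id\chi(s).
\]
For every $w>0$, the equation $\Phi(Z)=w$ has a unique positive root, and $\sum_n(-1)^nC_n(w)$ envelops $Z-w$. Here $C_n$ is given by \eqref{Cdef} with $x'=1$ and $T_n(w)=\chi_{2n}w^{-2n-1}$. If $w=\pi(k+\alpha)$ with $k\in\mathbb Z$, then $Z$ is a zero of $\int_1^{+\infty}\psi(t)\cos(zt-\pi\alpha)\id t$.
\end{proposition}

\begin{proof}
We may assume that $\psi(1)=1$. Write $\psi(t)=\int\e^{-ts}\id\omega(s)$. Integrating first over $1\le t\le R$, and then using $\psi(R)\to0$, we find that
\[
\int_1^{+\infty}\psi(t)\e^{\im zt}\id t=\frac{\im\e^{\im z}}zG(-\im z),\qquad G(\lambda)=\int_{[0,+\infty)}\frac{\lambda}{\lambda+s}\,\e^{-s}\id\omega(s).
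\]
The measure $\e^{-s}\id\omega(s)$ has mass one, finite moments and no atom at the origin. So $G$ maps the upper half-plane into itself, and $\log G$ is a Pick function. On the imaginary axis, $\log G$ has an asymptotic expansion in negative powers of $\lambda$ with real coefficients. The Hamburger--Nevanlinna theorem and conjugation give $\log G(\lambda)=-\int_\R(\lambda+s)^{-1}\id\chi(s)$ for all non-real $\lambda$. Taking the imaginary part at $\lambda=-\im z$ yields the formula for the argument.

The function $\Phi(z)/z$ is non-decreasing and tends to $1$. Hence $\Phi$ is strictly increasing where it is positive. As $\Phi(w)\le w$ and $\Phi(z)\to+\infty$, the root $Z$ exists and is unique. The series $\sum_n(-1)^nT_n(Z)$ envelops $Z-\Phi(Z)=Z-w$, and Lemma \ref{lemrev} applies with $h=1$. The last assertion follows from the formula for the argument.
\end{proof}

For $\psi(t)=t^{-\delta}$ with $\delta=1-a>0$, we recover the enveloping property of the zeros proved in \cite{Nemes2024}. The polynomials $t_n$ and $c_n$ of that paper, both of degree $2n+1$, are given by
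\[
\chi_{2n}=\frac{t_n(\delta)}{2n+1},\qquad C_n(w)=\frac{c_n(\delta)}{2n+1}\frac1{w^{2n+1}} .
\]
It was conjectured there that their coefficients are positive.

\begin{proposition}\label{propA2}
The coefficients of $\delta,\delta^2,\dots,\delta^{2n+1}$ in $t_n(\delta)$ and in $c_n(\delta)$ are all positive.
\end{proposition}

\begin{proof}
With $v=-1/\lambda$, the expansion of $G$ is $\hat G=\sum_n(\delta)_nv^n$, and $\log\hat G=\sum_n\chi_nv^{n+1}$. Write $\vartheta=v\,\d/\d v$ and $\Lambda=\vartheta\log\hat G=\sum_{n\ge1}\ell_nv^n$, so that $t_n=\ell_{2n+1}$. From $v\vartheta\hat G+\delta v\hat G=\hat G-1$ we get $1/\hat G=1-\delta v-v\Lambda$. Applying $-\vartheta$ gives $\Lambda(1-\delta v-v\Lambda)=\delta v+\vartheta(v\Lambda)$. That is,
\[
\ell_1=\delta,\qquad \ell_{n+1}=(\delta+n+1)\ell_n+\sum_{j=1}^{n-1}\ell_j\ell_{n-j}.
\]
By induction, $\ell_n$ is a combination of $\delta,\dots,\delta^n$ with positive coefficients. This proves the claim for $t_n$.

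In \eqref{Cdef}, the term $k=0$ contributes $t_n$ to $c_n$. Every other term contributes a polynomial in $t_0,\dots,t_{n-1}$ with non-negative coefficients, because $(-\d/\d w)^k$ maps a negative power of $w$ to a positive multiple of another. The claim for $c_n$ follows.
\end{proof}

\end{document}
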